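\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vh}{\mathcal{V}^{\heartsuit}}
\newcommand{\Vco}{\mathcal{V}^{\mathrm{co}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\bG}{\bar{\mathcal{G}}}
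\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\form}{\mathrm{L}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\bT}{\bar{\mathrm{T}}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hGL}{\widehat{\mathrm{GL}}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\LCyc}{\mathbb{L}\mathrm{Cyc}}
\newcommand{\LSym}{\mathbb{L}\mathrm{Sym}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\nat}{^{\mathbb{L}}_{\natural}}
\newcommand{\Sus}{\Sigma^{\infty}_{+}}
\newcommand{\Spfg}{\operatorname{Spf}^{\mathrm{gr}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
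\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{The tangent complex of K-theory over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the tangent complex of algebraic K-theory, in the sense of abelian formal moduli problems, for every dg-algebra or dg-category over every commutative ring $k$. It is the shift of the nonabelian derived functor of the commutator quotient $A/[A,A]$. When $k$ contains $\Q$ this is cyclic homology, and the result extends a theorem of Hennion to all dg-categories.

Outside characteristic $0$ the answer is not cyclic homology. For the ring $\Z$ it is $\Z[1]\oplus\Q[3]\oplus\Q[5]\oplus\cdots$, and in characteristic $p$ the formal moduli problem attached to the K-theory of the base is $\B\widehat{\mathbb G}_m$.

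The proof combines Donkin's invariant theory with a descent property of formal moduli problems and Waldhausen's construction.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The infinitesimal study of algebraic K-theory goes back to Bloch \cite{Bl}. Goodwillie \cite{Go} identified rational relative K-theory with relative cyclic homology, and Dundas and McCarthy \cite{DM} identified the derivative of K-theory with topological Hochschild homology. Hennion \cite{He} then defined a tangent complex by means of deformation theory: one regards $B\mapsto\K(A\otimes_kB)$ as a functor of an Artinian algebra $B$, replaces it by the closest abelian formal moduli problem, and takes the tangent complex of that. He proved that the result is $\HC(A/k)[1]$ when $k$ is a field of characteristic $0$ and $A$ is H-unital. Related arguments appear in Pridham's \cite{Pr}.

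Hennion's proof passes through Goodwillie's theorem, which needs rational coefficients and connective algebras. For unbounded $A$ he therefore replaces $A\otimes_kB$ by its connective cover. He reaches schemes by Zariski descent, and leaves open what happens outside characteristic $0$. We know of no later work on this question.

Free algebras suggest what to expect. Let $A$ be a free non-unital algebra and $\m$ the augmentation ideal of a discrete Artinian algebra. The group $1+A\otimes\m$ is generated by the elements $1+u\otimes b$, with $u$ a word, and the class of such an element in $\K_1$ does not change when $u$ is rotated. So $\K_1$ should contribute the tangent space $A/[A,A]$, in any characteristic. Over $\Z$, however, the cyclic homology of $A$ also contains the higher homology of all finite cyclic groups, and it is not clear whether the higher K-groups contribute these classes. We show that they contribute nothing.

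Let $k$ be a commutative ring. For a functor $F$ from Artinian simplicial commutative $k$-algebras to spectra, we write $\form F$ for the universal abelian formal moduli problem under $F$, and $\ell(F)$ for its tangent complex (Section \ref{sub:fmp}). For a dg-algebra $A$ over $k$, possibly unbounded and non-unital, we put
\[
 \K_A(B)=\fib\bigl(\K(A^+\otimes B)\to\K(B)\bigr),
\]
where $A^+=k\oplus A$. If $A$ is unital, this is $\K(A\otimes B)$. Finally, $A\nat$ denotes the nonabelian derived functor of $A/[A,A]$ on non-unital algebras (Section \ref{sub:nat}). For connective $A$ it is computed by any free simplicial resolution.

\begin{thmintro}[see Theorem \ref{thm:main}]\label{thm:A}
For every commutative ring $k$ and every dg-algebra $A$ over $k$, there is a natural equivalence
\[
 \ell(\K_A)\simeq A\nat[1].
\]
The same formula holds for every small dg-category over $k$. If $\Q\subset k$, the right-hand side is $\HC(A/k)[1]$.
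\end{thmintro}

Feigin and Tsygan \cite{FT} described cyclic homology in characteristic $0$, under the name of additive K-theory, as a derived commutator quotient. Theorem \ref{thm:A} says that this description of the tangent complex remains correct integrally. Already in characteristic $0$ it gives more than was known, since the algebra $A\otimes B$ is not truncated and $A$ need not be H-unital.

For a semigroup algebra, $A\nat$ is the homology of the \emph{strict} orbit space of the cyclic bar construction, whereas cyclic homology uses homotopy orbits (Proposition \ref{prop:semigroup}). The difference is visible for $A=k$.

\begin{thmintro}[see Corollary \ref{cor:base}]\label{thm:B}
We have $\ell(\K_k)\simeq k[1]\oplus\bigoplus_{i\geq1}(k\otimes_\Z\Q)[2i+1]$. If $k$ has positive characteristic, the determinant induces an equivalence $\form\K_k\simeq\B\widehat{\mathbb G}_m$.
\end{thmintro}

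\subsection*{Structure of the proof}
We first study K-theory with respect to direct sums. The basic case is the monoid $\Yc(W)$ of free $B$-modules equipped with a tuple of endomorphisms, indexed by a module $W$ and vanishing modulo $\m_B$. Donkin's theorems and a filtration by weight show that the formal moduli problem attached to its group completion is the formal spectrum of the ring of stable invariants. The tangent space of this formal group is spanned by cyclic words (Proposition \ref{prop:key}). This step is modelled on the use of invariant theory by Loday--Quillen \cite{LQ}, Tsygan \cite{Ts} and Berest--Ramadoss \cite{BR}, all in characteristic $0$.

The nerve of the group $1+\mathrm M_n(A\otimes\m_B)$ then resolves the direct sum K-theory of $A$ by the monoids $\Yc(A^{\oplus j})$. For a free algebra the resulting simplicial module can be contracted explicitly (Lemma \ref{lem:nerve}), and general algebras follow by sifted colimits.

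The computation for free categories also shows that this direct sum theory satisfies localization. We can therefore pass to the full K-theory with Waldhausen's construction, in the spirit of \cite{DM}. This removes all connectivity assumptions. Along the way we must discard the non-trivial deformations of an object, which is done by a descent statement (Proposition \ref{prop:descent}).

\subsection*{Possible generalizations}
Our Artinian algebras are simplicial commutative. We prove nothing about $\mathrm E_\infty$ Artinian algebras outside characteristic $0$, in particular over the sphere spectrum, which Hennion also suggests. Our argument does not apply there as it stands, since it uses strict symmetric powers. We also do not discuss the $\lambda$-operations, which are treated in \cite{He} in characteristic $0$.

\subsection*{Notations}
\begin{itemize}
\item $k$ is a commutative ring and $\D(k)$ its derived $\infty$-category, graded homologically. Tensor products are derived and taken over $k$.
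\item Commutative algebras are simplicial commutative. The augmentation ideal of $B$ is $\m_B$.
\item $\Alg$ is the $\infty$-category of non-unital associative dg-algebras over $k$. We write $\bT V=\bigoplus_{n\geq1}V^{\otimes n}$ and $\Ten V=(\bT V)^+$.
\item A $k$-linear category is a small idempotent complete stable $\infty$-category $\Cc$ tensored over $\Perf(k)$. Its maximal groupoid is $\Cc^\simeq$, and $\Cc\otimes B=\Cc\otimes_{\Perf(k)}\Perf(B)$.
\item For an $\mathrm E_\infty$-monoid $\Pc$, the connective spectrum of its group completion is $\Pc^\gp$.
\end{itemize}

\section{Additive K-theory and invariants of matrices}

This section is purely algebraic. We define $A\nat$, recall the invariant theory that we need, and isolate the one combinatorial computation of the paper.

\subsection{Derived functors of unbounded complexes}

Let $S$ be a finite set and $\V=\V_S=\D(k)^{S\times S}$. We think of its objects as quivers with vertex set $S$. Concatenation of arrows makes $\V$ monoidal, with unit $k^S$, and a unital algebra in $\V$ is a dg-category with set of objects $S$. The notations $\bT V$, $\Ten V$ and $A^+$ extend to this setting.

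Let $\Vh\subset\V$ consist of the families of finite free modules. A \emph{resolution} is a cosimplicial object $W^\bullet$ of $\Vh$ whose normalized complex is bounded. Let $\Vco\subset\V$ consist of the totalizations of resolutions. This subcategory is dense and closed under finite sums. Hence every functor on $\V$ that preserves sifted colimits is left Kan extended from $\Vco$. This is the setting of the right-left extensions of Brantner and Mathew \cite[\S3]{BM}.

\begin{df}
A functor $F\colon\V\to\D(k)$ is \emph{tame} if it preserves sifted colimits and $F(\Tot W^\bullet)\simeq\Tot F(W^\bullet)$ for every resolution $W^\bullet$.
\end{df}

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item If $F$ is tame and $F'$ preserves sifted colimits, then restriction to $\Vh$ gives an equivalence $\Map(F',F)\simeq\Map(F'|_{\Vh},F|_{\Vh})$.
\item Every polynomial functor $P$ on $\Vh$ has a tame extension $\mathbb LP$.
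\item Finite colimits of tame functors are tame. So are filtered colimits of tame functors that take discrete values on $\Vh$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $F'$ is left Kan extended from $\Vco$, and tameness says that $F|_{\Vco}$ is right Kan extended from $\Vh$. This gives (a). For (b), a polynomial functor extends to an excisive functor of the same degree that preserves sifted colimits, and such a functor preserves finite totalizations; see \cite[\S3]{BM}, \cite[Thm.~2.19]{BGMN} and \cite[\S4.2]{Ra}. For (c), totalization commutes with finite colimits, and with filtered colimits of discrete cosimplicial modules.
\end{proof}

For $W\in\Vh$, let $W^{\otimes n}_{\mathrm{cl}}=\bigoplus_sW^{\otimes n}(s,s)$ be the module of closed paths of length $n$. The cyclic group $C_n$ acts on it by rotation. We put
\[
 \Cyc(W)=\bigoplus_{n\geq1}\bigl(W^{\otimes n}_{\mathrm{cl}}\bigr)_{C_n},
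\]
with ordinary coinvariants. A basis of $W$ gives a basis of $\Cyc(W)$ made of cyclic words. By Lemma \ref{lem:tame}, $\Cyc$ has a tame extension $\LCyc$.

\begin{rmq}\label{rmq:monomial}
Let $\Theta\colon\V_S\to\V_{S'}$ be a functor whose components are direct sums of tensor products of components of its argument, for instance $\Theta=\bT$. Then $\LCyc\circ\Theta$ is tame. Indeed, finite sums of this kind preserve resolutions and their totalizations, and Lemma \ref{lem:tame}(c) applies.
\end{rmq}

\subsection{The derived commutator quotient}\label{sub:nat}

Here $S$ has one element. Let $\Free\subset\Alg$ be the ordinary category of the algebras $\bT V$ with $V$ finite free. For such an algebra, $A/[A,A]=\Cyc(V)$.

\begin{prop}\label{prop:nat}
There is a unique functor $\Alg\to\D(k)$, $A\mapsto A\nat$, that preserves sifted colimits, extends the functor $A/[A,A]$ on $\Free$, and whose composite with $\bT$ is tame.
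\end{prop}

\begin{proof}
Let $\Phi$ and $\Psi$ preserve sifted colimits, with $\Phi\circ\bT$ tame. We claim that
\[
 \Map(\Psi,\Phi)\simeq\Map(\Psi|_{\Free},\Phi|_{\Free}).
\]
The right-hand side is also the mapping space between the restrictions to connective algebras. By the monadic resolution we may assume $\Psi=F\circ U$, where $U$ is the forgetful functor and $F$ preserves sifted colimits. By adjunction, the two sides are then the mapping spaces from $F$ to $\Phi\circ\bT$ on all complexes and on connective complexes. They agree by Lemma \ref{lem:tame}(a). Uniqueness follows.

On connective complexes, $\LCyc$ is a right module over the monad $\bT$. By Lemma \ref{lem:tame}(a) this structure extends uniquely to all complexes. The bar construction $A\nat=|\LCyc(\bT^\bullet A)|$ has the required properties.
\end{proof}

\begin{cor}\label{cor:HC}
If $\Q\subset k$, then $A\nat\simeq\HC(A/k)$ naturally in $A\in\Alg$.
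\end{cor}

\begin{proof}
Cyclic homology preserves sifted colimits, and $\HC(\bT V/k)\simeq\bigoplus_{n\geq1}(V^{\otimes n})_{hC_n}$. When $\Q\subset k$ this is tame, and it is the commutator quotient on $\Free$.
\end{proof}

\subsection{Invariants of matrices}\label{sub:inv}

Let $W\in\V$ and $n\in\N^S$. We put
\[
 \mathrm M_n(W)=\bigoplus_{s,t}\Hom(k^{n_s},k^{n_t})\otimes W(s,t),\qquad\GL_n=\prod_s\GL_{n_s}.
\]
For $W\in\Vh$, let $\Oo_n(W)$ be the symmetric algebra on $\mathrm M_n(W)^\vee$. We call its grading the weight. Once a basis of $W$ is chosen, a point of $\mathrm M_n(W)$ is a family of matrices $x_a$ indexed by the arrows. For a cyclic word $u$, let $x_u$ be the corresponding product, and define invariants by $\det(1+tx_u)=\sum_j\sigma_j(u)t^j$. A cyclic word is \emph{primitive} if it is not a proper power.

\begin{thm}[Donkin \cite{Do1,Do2}]\label{thm:donkin}
Over a field, the $\GL_n$-module $\Oo_n(W)$ has a good filtration, and its ring of invariants is generated by the $\sigma_j(u)$ with $u$ primitive and $j\geq1$.
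\end{thm}

A module with a good filtration has no higher cohomology, and the dimension of its invariants is determined by its character \cite[II.4]{Ja}.

Let $\Inv(W)_w=\lim_n\Oo_n(W)_w^{\GL_n}$, where the limit is taken along block sum with zero matrices. For a finite free $\GL_n$-module $D$, let $C_*(\hGL_n;D^\vee)$ be the chain complex of the formal group. It is the colimit over $r$ of the duals of the cochain complexes $\Oo(\GL_n^{\times\bullet})/\m^r\otimes D$, where $\m$ is the ideal of the identity.

\begin{prop}\label{prop:inv}
Over any ring $k$, the algebra $\Inv(W)$ is polynomial on the $\sigma_j(u)$ with $u$ primitive and $j\geq1$. If $w\leq\min_sn_s$, then $\Inv(W)_w\to\Oo_n(W)_w$ is injective, its cokernel $D$ is finite free, and $C_*(\hGL_n;D^\vee)$ is acyclic.
\end{prop}

\begin{proof}
Assume $w\leq\min_sn_s$. Over $\Q$, classical invariant theory says that the monomials of weight $w$ in the traces of cyclic words form a basis of the invariants. Each cyclic word is uniquely $u^j$ with $u$ primitive, so there are equally many monomials of weight $w$ in the $\sigma_j(u)$. By Theorem \ref{thm:donkin}, the latter form a basis of the invariants over every field.

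Over $\Z$ they therefore span a direct summand. Its quotient $D$ satisfies $H^*(\GL_n;D\otimes F)=0$ for every prime field $F$, hence for every coefficient ring. This proves all assertions but the last.

The complex $C_*(\hGL_n;D^\vee)$ is obtained by base change from a complex of flat $\Z$-modules, so we may work over a prime field. Write $G=\GL_n$. Over $\Q$, the dual complex computes Lie algebra cohomology. It vanishes because $G$ is connected reductive and $D$ has no trivial summand.

Over $\mathbb F_p$, the dual complex computes $\lim_rH^*(G_r;D)$, where the $G_r$ are the Frobenius kernels. We recall why this is $H^*(G;D)$ (cf.\ \cite[II.4]{Ja}). Fix $b$ and $s$. The image of $H^b(G_r;D)$ in the finite dimensional $G$-module $H^b(G_s;D)$ is fixed by $G_r$, hence by $G$ when $r$ is large. Moreover, the reductive group $G/G_s$ has no higher cohomology with trivial coefficients. Consider the tower of spectral sequences
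\[
 H^a\bigl(G/G_r;H^b(G_r;D)\bigr)\Rightarrow H^{a+b}(G;D).
\]
Its columns $a>0$ are thus pro-zero, and its column $a=0$ is pro-isomorphic to $H^b(G_r;D)$. So the limit is $H^b(G;D)=0$.
\end{proof}

\paragraph{The Hopf algebra structure}
Block sum makes $\Inv(W)$ a commutative and cocommutative Hopf algebra, functorially in $W$. The graded dual of its module of indecomposables is $\Cyc(W)$. To see this, pair a cyclic word $v$ with the trace of a cyclic word $v'$ by
\begin{equation}\label{eq:pairing}
 \langle v,\tr(v')\rangle=\#\{\text{rotations carrying }v\text{ to }v'\}.
\end{equation}
Newton's formula gives $\tr(u^j)\equiv\pm j\,\sigma_j(u)$ modulo decomposables. Over $\Z$, the pairing \eqref{eq:pairing} therefore makes the $u^j$ and the $\pm\sigma_j(u)$ dual bases, and we extend it to $k$ by base change. It is natural in $W$. Indeed, this can be checked for a generic matrix over a polynomial ring over $\Z$, hence rationally, where traces span the indecomposables.

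\subsection{The nerve of a tensor algebra}\label{sub:nerve}

Let $V\in\Vh$ and $A=\bT V$. We grade $A$, and the functions on $\mathrm M_n(A^{\oplus j})$, by the length of paths in $V$. Each graded piece is finite free, so Section \ref{sub:inv} applies to $A^{\oplus j}$.

Regard a point of $\mathrm M_n(A^{\oplus j})$ as a tuple of elements $g_\lambda=1+\sum_ax_{a,\lambda}\,a$, for $1\leq\lambda\leq j$, where $a$ runs over the paths in $V$. The faces and degeneracies of the nerve multiply, drop or insert such elements. They are $\GL_n$-equivariant and compatible with block sums. Hence they make $\Inv(A^{\oplus\bullet})$ a cosimplicial Hopf algebra and $\Cyc(A^{\oplus\bullet})$ a simplicial module.

\begin{lem}\label{lem:nerve}
There is a chain homotopy equivalence $\Cyc(A^{\oplus\bullet})\simeq\Cyc(V)[1]$ of complexes of functors of $V$. For a closed path $a$ of length $w$, it sends the one-letter word $a\in\Cyc(A)$ to $(-1)^{w-1}$ times the class of $a$ in $\Cyc(V)$.
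\end{lem}

\begin{proof}
Fix $w\geq1$. A \emph{decoration} consists of a label $\lambda_r\in\{1,\dots,j\}$ for each position $r\in\Z/w$, and a state, \emph{cut} or \emph{joined}, for each gap $(r,r+1)$. A gap may be joined only if $\lambda_r=\lambda_{r+1}$, and at least one gap must be cut. Let $P_j$ be the free abelian group on the decorations. A cyclic word in $A^{\oplus j}$ of total length $w$ is a decorated closed path in $V$, up to rotation. So the part of length $w$ of $\Cyc(A^{\oplus j})$ is
\[
 \bigl(V^{\otimes w}_{\mathrm{cl}}\otimes P_j\bigr)_{C_w}.
\]

The inner face $d_i$ pulls $x_{a,i}$ back to $x_{a,i}+x_{a,i+1}+\sum_{a=bc}x_{b,i}x_{c,i+1}$. It is defined over $\Z$, so its effect on $\Cyc$ can be computed rationally, by substituting in traces and transposing with \eqref{eq:pairing}. We find that it is induced by the following equivariant operator on $P_j$. Replace the state of each gap with $(\lambda_r,\lambda_{r+1})=(i,i+1)$ by \emph{cut}${}+{}$\emph{joined}, then merge the labels $i$ and $i+1$. Some cut survives, since the labels cannot increase all the way round the circle.

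The outer faces and the degeneracies only change labels. They do so as in the simplicial circle $S^1_j=\{*,1,\dots,j\}$, a decoration containing $*$ being zero. If we also allow decorations without a cut, the same rules define a simplicial module $P_\bullet\oplus J_\bullet$, where $J_\bullet\cong\tilde\Z[S^1]$ is spanned by the new decorations.

We now change basis in each gap. Put
\[
 [\geq]=\text{cut}\ \text{ if }\lambda_r\geq\lambda_{r+1},\qquad
 [\leq]=\begin{cases}\text{cut}&\text{if }\lambda_r<\lambda_{r+1},\\ \text{cut}+\text{joined}&\text{if }\lambda_r=\lambda_{r+1}.\end{cases}
\]
All simplicial operators preserve these two symbols. Therefore
\[
 P_\bullet\oplus J_\bullet\cong\bigoplus_{\epsilon\in\{\leq,\geq\}^{\Z/w}}\tilde\Z[R_\epsilon],
\]
where $R_\epsilon\subset(S^1)^{\wedge w}$ is the pointed simplicial subset defined by the inequalities $\lambda_r\mathrel{\epsilon_r}\lambda_{r+1}$. For the two constant sequences, $R_\epsilon$ is the diagonal circle. Since joined${}=[\leq]-[\geq]$, the module $J_\bullet$ projects isomorphically onto the summand $(\leq,\dots,\leq)$. So $P_\bullet$ is equivariantly isomorphic to the sum of all the other summands.

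Suppose that $\epsilon$ is not constant. The realization of $R_\epsilon$ is the one-point compactification of the closed convex cone in $\mathbb R^w$ defined by the same inequalities. This cone contains a vector $h$ at which they are all strict, and by averaging we may take $h$ fixed by the stabilizer of $\epsilon$. Since $-h$ is not in the cone, translation by $\mu h$ with $\mu\to\infty$ is an equivariant contraction of the compactification.

The summands with non-constant $\epsilon$ thus form an equivariantly contractible chain complex. What remains is $\tilde\Z[S^1]$ with trivial action, which gives the equivalence. A one-letter word has one cut and $w-1$ joined gaps. Its coefficient on $(\leq,\dots,\leq)$ is $0$, and its coefficient on $(\geq,\dots,\geq)$ is $(-1)^{w-1}$.
\end{proof}

\section{Formal deformation problems}

We use Lurie's framework \cite[\S1.1]{Lu}. We do not need the classification of formal moduli problems by Lie algebras or by partition Lie algebras \cite{BM}, and this allows an arbitrary base ring.

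\subsection{Abelian moduli problems}\label{sub:fmp}

\begin{df}
A morphism of augmented commutative $k$-algebras is \emph{elementary} if it is a pullback of $k\to k\oplus I[1]$ for some connective perfect complex $I$. It is \emph{small} if it is a finite composite of elementary morphisms. An algebra $B$ is \emph{Artinian} if $B\to k$ is small. We write $\Art$ for the $\infty$-category of Artinian algebras.

A functor on $\Art$ is \emph{local} if it preserves pullbacks along small morphisms. An \emph{abelian formal moduli problem} is a local functor $M\colon\Art\to\Sp$ with $M(k)=0$.
\end{df}

Over a field these are the usual notions. An Artinian algebra $B$ is truncated. As a module over itself, it is a finite extension of connective perfect $k$-complexes. It follows that $B\otimes-$ preserves $\Art$ and small morphisms, and that reduction modulo $\m_B$ detects equivalences of $B$-modules.

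An abelian formal moduli problem $M$ has a tangent complex $\T M\in\D(k)$, characterized by $M(k\oplus I)\simeq\T M\otimes I$ for connective perfect $I$. Limits and colimits of abelian formal moduli problems are computed pointwise, so $\T$ preserves them. It is conservative, by induction along elementary morphisms. We denote its left adjoint by $\Ec$.

We write $\form$ for the left adjoint to the inclusion of abelian formal moduli problems into all functors $\Art\to\Sp$, and $\ell=\T\circ\form$. Constant functors are killed by $\form$. Over a field of characteristic $0$, the functor $\ell$ is that of \cite[\S2.2, \S3.1]{He}.

For an augmented algebra $R$, let $\Spf R$ be the functor $\Map(R,-)$ on $\Art$. For $M\colon\Art\to\Sp$ and a functor $X$ with values in spaces, let $M(X)$ be the spectrum of maps $\Sus X\to M$.

\begin{df}
A map $X\to Y$ of functors from $\Art$ to spaces is an \emph{$\ell$-equivalence} if $M(Y)\simeq M(X)$ for every local $M\colon\Art\to\Sp$.
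\end{df}

The next lemma is a form of Hennion's monoidality argument \cite[\S2.3]{He}.

\begin{lem}\label{lem:gp}
The class of $\ell$-equivalences is closed under colimits and finite products. If a map of $\mathrm E_\infty$-monoids $\Pc\to\Pc'$ is an $\ell$-equivalence, then $\form\Pc^\gp\simeq\form\Pc'^{\gp}$.
\end{lem}

\begin{proof}
Closure under colimits is clear. If $M$ is local, so is $M'=M(B\otimes-)$, and we have $M(X\times\Spf B)=M'(X)$. Every functor is a colimit of functors $\Spf B$, so closure under products follows. Finally $\Pc^\gp=\colim_n\Sigma^{\infty-n}\B^n\Pc$, and $\B^n\Pc$ is a colimit of powers of $\Pc$.
\end{proof}

\subsection{Descent}

Call an augmented algebra $R$ \emph{almost Artinian} if it admits arbitrarily highly connected maps to Artinian algebras. Since Artinian algebras are truncated, such maps can be arranged in a tower $(R_i)$, and then $\Spf R=\colim\Spf R_i$. Tensor products of almost Artinian algebras are almost Artinian.

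\begin{lem}\label{lem:bar}
If $B$ is Artinian, then $k\otimes_Bk$ is almost Artinian.
\end{lem}

\begin{proof}
If $k$ is regular Noetherian, for instance a field or $\Z$, the Postnikov tower suffices. In general, we first show that $B$ has a finite decreasing multiplicative filtration with $\mathrm{gr}^0=k$ and with connective perfect graded pieces.

Write $B=\bar B\times_{k\oplus I[1]}k$, and assume by induction that $\bar B$ has such a filtration. Its Rees algebra is perfect as a $k[t]$-module, hence almost of finite presentation as a $k[t]$-algebra. Filter $k\oplus I[1]$ by placing $I[1]$ in weight $c$. As $c$ grows we get a uniformly truncated direct system, and filtered maps from $\bar B$ to its colimit are just maps of the underlying augmented algebras. So $\bar B\to k\oplus I[1]$ is filtered for large $c$, and the pullback $B$ inherits a filtration.

Suppose now that $F^{c+1}B=0$. The bar construction $E=k\otimes_Bk$ is filtered, with $\mathrm{gr}^0=k$ and perfect graded pieces. Since $F^w(\m_B^{\otimes q})=0$ for $qc<w$, the complex $F^wE$ is $\lfloor w/c\rfloor$-connective. The quotients $E/F^wE$ are the required Artinian algebras.
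\end{proof}

By a subfunctor of a functor with values in spaces, we mean a pointwise union of components. The following statement plays the role of Lurie's results on proximate moduli problems \cite[\S5.1]{Lu}.

\begin{prop}\label{prop:descent}
If $U\subset Y$ is a subfunctor with $U(k)=Y(k)$, then $U\to Y$ is an $\ell$-equivalence.
\end{prop}

\begin{proof}
Fix $B'\in\Art$ and a local functor $M$. For $B\in\Art$ under $B'$, consider the cosimplicial algebra
\[
 R^j(B)=B\otimes_{B'}k^{\otimes_{B'}(j+1)}.
\]
We claim that each $R^j(B)$ is almost Artinian, and that $M(B)\simeq\Tot M(\Spf R^\bullet(B))$.

Suppose first that $B'\to B$ factors through $k$. Then $R^j(B)=B\otimes E^j$, where $E^j=(k\otimes_{B'}k)^{\otimes(j+1)}$. This is almost Artinian by Lemma \ref{lem:bar}, and the cosimplicial object is split, with limit $B$.

In general, write $B=\bar B\times_{B_1}k$ with $B_1=k\oplus I[1]$, and assume the claim for $\bar B$ by induction. The first case applies to $k$ and to $B_1$, and
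\[
 R^j(B)=R^j(\bar B)\times_{B_1\otimes E^j}E^j.
\]
Choose Artinian towers $(\bar R_i)$ for $R^j(\bar B)$ and $(E_i)$ for $E^j$. After reindexing, the map from $R^j(\bar B)$ to $B_1\otimes E_i$ factors through $\bar R_i$. The map $E_i\to B_1\otimes E_i$ is small, so the algebras $\bar R_i\times_{B_1\otimes E_i}E_i$ form an Artinian tower for $R^j(B)$. Consequently $M(\Spf R^j(-))$ sends the square defining $B$ to a pullback. Totalizing proves the claim.

Let $U_0\subset\Spf B'$ be the image of $\Spf k$. The realization of $\Spf R^\bullet(B)$ is the pullback of $U_0$ to $\Spf B$. By the claim and by taking colimits, every base change of $U_0\to\Spf B'$ is an $\ell$-equivalence. A non-empty subfunctor $U\subset\Spf B'$ contains $U_0$, so both $U_0\to U$ and $U_0\to\Spf B'$ are $\ell$-equivalences. This proves the proposition for $Y=\Spf B'$. The general case follows by writing $Y$ as a colimit of such functors.
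\end{proof}

\begin{cor}\label{cor:truncated}
For every $F\colon\Art\to\Sp$, we have $\form(\tau_{\geq0}F)\simeq\form F$.
\end{cor}

\begin{proof}
The non-empty sieves form a Grothendieck topology on $\Art^{\mathrm{op}}$. Local functors are sheaves by Proposition \ref{prop:descent}. Write $\tau_{<0}F=\tau_{<0}F(k)\oplus F'$. Every class in $\pi_iF'(B)$ vanishes on the sieve of maps that factor through $k$. So $F'$ is bounded above and has zero homotopy sheaves, and its sheafification is zero.
\end{proof}

In particular, connective and non-connective K-theory have the same image under $\form$.

\subsection{Weight filtrations}

For $W\in\D(k)$, let $X(W)$ be the local functor $B\mapsto\Omega^\infty(W\otimes\m_B)$. A \emph{weighted algebra} is an $\N$-graded commutative algebra $R$ with $R_0=k$ and with every $R_w$ perfect. The maps between its quotients $R_{\leq w}\to R_{\leq w-1}$ are elementary. We put $\Spfg R=\colim_w\Spf R_{\leq w}$.

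\begin{lem}\label{lem:spf}
\begin{enumerate}
\item If a weighted algebra $R$ is polynomial, then $\Spfg R$ is the filtered colimit of the finite products of copies of $X(k)$ indexed by its generators.
\item If a weighted algebra $R$ is the realization of simplicial weighted algebras $R_\bullet$, then $\Spfg R\simeq\Tot\Spfg R_\bullet$.
\end{enumerate}
In particular, $X(W)\simeq\Spfg\LSym(W^\vee)$ for $W\in\Vco$.
\end{lem}

\begin{proof}
For (a), the ideals $R_{>w}$ are cofinal with the ideals $(x_1^c,\dots,x_c^c,x_{c+1},x_{c+2},\dots)$. It remains to see that the map of local functors $\colim_c\Spf k[x]/x^c\to X(k)$ is an equivalence. This can be checked on the algebras $k\oplus I$, where it holds because the transition maps kill the relation in the cotangent complex. For (b), totalizations commute with filtered colimits of uniformly truncated spaces.
\end{proof}

\begin{lem}\label{lem:weights}
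Let $R$ be a weighted algebra and $w\geq1$. There is a natural equivalence
\[
 \cofib\bigl(\form\Sus\Spf R_{\leq w-1}\to\form\Sus\Spf R_{\leq w}\bigr)\simeq\Ec(R_w^\vee).
\]
Suppose that $R$ is given by a simplicial graded algebra, levelwise finite free in each weight, with an action of $\GL_n$. After dividing both functors by $\hGL_n$, the cofiber becomes $\Ec\bigl(C_*(\hGL_n;R_w^\vee)\bigr)$.
\end{lem}

\begin{proof}
Let $M$ be an abelian formal moduli problem and $B\in\Art$. The map $B\otimes R_{\leq w}\to B\otimes R_{\leq w-1}$ is small. Its pullback to $k$ is the trivial square-zero extension $k\oplus(B\otimes R_w)$. So the fiber of the induced map on $M$ is naturally
\[
 \T M\otimes B\otimes R_w=\Hom\bigl((B\otimes R_w)^\vee,\T M\bigr).
\]
Taking $B=k$ gives the first statement. For the second, the quotient by $\hGL_n$ is the colimit over $r$ of the realizations of $\Spf\bigl(\Oo(\GL_n^{\times\bullet})/\m^r\otimes R_{\leq w}\bigr)$. The simplicial operators preserve weights, so the identification of the fibers is compatible with them.
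\end{proof}

\begin{prop}\label{prop:sifted}
For a sifted diagram $(W_i)$ in $\D(k)$, the map $\colim X(W_i)\to X(\colim W_i)$ is an $\ell$-equivalence.
\end{prop}

\begin{proof}
Both sides are contractible at $k$, so we must show that $W\mapsto\form\Sus X(W)$ preserves sifted colimits. We have $X(W)(B)=\Map(\m_B^\vee,W)$, and $\m_B^\vee$ is a retract of an object of $\Vco$. So our functor is left Kan extended from $\Vco$.

On $\Vco$ it has an exhaustive filtration, by Lemmas \ref{lem:spf} and \ref{lem:weights}. The graded pieces are $\Ec\bigl(\LSym^w(W^\vee)^\vee\bigr)=\Ec(\mathbb L\Gamma^wW)$, where $\Gamma^w$ is the divided power. Their left Kan extensions are the functors $\Ec\circ\mathbb L\Gamma^w$, which preserve sifted colimits.
\end{proof}

\section{The tangent complex}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is an equivalence $\ell(\K_A)\simeq A\nat[1]$, natural in $A\in\Alg$.
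\item Let $\mathcal D$ be a small dg-category, and let $A=\bigoplus_{x,y}\mathcal D(x,y)$ be its non-unital algebra of morphisms. Then $\ell\bigl(\K(\Perf(\mathcal D)\otimes-)\bigr)\simeq A\nat[1]$.
\end{enumerate}
Both statements hold for connective and for non-connective K-theory.
\end{thm}

Together with Corollary \ref{cor:HC}, this is Theorem \ref{thm:A}. The rest of the section is devoted to the proof.

\paragraph{Direct sum K-theory}
A \emph{pair} $(\Cc,N)$ consists of a $k$-linear category $\Cc$ and a map of $\mathrm E_\infty$-monoids $N\to(\Cc^\simeq,\oplus)$. Let
\[
 \Pc(\Cc,N)(B)\subset N\times_{\Cc^\simeq}(\Cc\otimes B)^\simeq
\]
be the union of the components that meet the image of $N$. Its fiber over $x\in N$ is the classifying space of the group $X(\End x)(B)$, with the law $(1+f)(1+g)$. We put
\[
 \Gc(\Cc,N)=\form\,\Pc(\Cc,N)^\gp.
\]
Sending an automorphism to a loop gives a map of local functors $X(\End x)\to\Omega^{\infty+1}\Gc(\Cc,N)$. It induces a natural map $\tau\colon\End x\to\T\Gc(\Cc,N)[-1]$.

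Let $F(S)=\coprod_{n\in\N^S}\B\Sigma_n$ be the free $\mathrm E_\infty$-monoid on $S$, where $\Sigma_n=\prod_s\Sigma_{n_s}$. For a dg-category $A$ with set of objects $S$, we write $\Pc(A)$ and $\Gc(A)$ for the values on the pair $(\Perf(A),F(S))$. Thus
\[
 \Pc(A)=\coprod_n\B\bigl(X(\mathrm M_nA)\rtimes\Sigma_n\bigr).
\]
For any pair of the form $(\Cc,F(S))$ we have $\Pc(\Cc,F(S))=\Pc(A)$, where $A$ is the dg-category spanned by $S$.

For a non-unital algebra $A$ in $\V_S$, let $\bG(A)$ be the cofiber of the split map $\Gc(k^S)\to\Gc(A^+)$. It receives a natural map $\tau\colon\bigoplus_sA(s,s)\to\T\bG(A)[-1]$.

\begin{lem}\label{lem:Gsifted}
The functor $\Gc(\Cc,N)$ preserves sifted colimits in $N$. The functors $\Gc(A)$ and $\bG(A)$ preserve sifted colimits in $A$.
\end{lem}

\begin{proof}
The first statement holds because $\Pc(\Cc,N)=N\times_{\Cc^\simeq}\Pc(\Cc,\Cc^\simeq)$ and colimits of spaces are universal. For the second, $\Pc(A)$ is a colimit of the functors $X(\mathrm M_nA)^{j}\times\Sigma_n^{j}$. We apply Proposition \ref{prop:sifted} and Lemma \ref{lem:gp}.
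\end{proof}

\subsection{Tuples of matrices}

Put $\Qc=\Pc(k^S)=\coprod_n\B(\hGL_n\rtimes\Sigma_n)$. For $W\in\V_S$, let $\Yc(W)(B)$ be the space of pairs $(P,f)$, with $P\in\Qc(B)$ and $f\colon P\to P\otimes_B(W\otimes\m_B)$. It is an $\mathrm E_\infty$-monoid under direct sum, and
\[
 \Yc(W)=\coprod_nX(\mathrm M_nW)\big/(\hGL_n\rtimes\Sigma_n).
\]
We define $\Hc(W)=\cofib\bigl(\form\Qc^\gp\to\form\Yc(W)^\gp\bigr)$. As in Lemma \ref{lem:Gsifted}, the functor $\Hc$ preserves sifted colimits.

For $W\in\Vh$, the functor $H(W)=\Spfg\Inv(W)$ is a commutative group, and so it takes values in connective spectra. By Lemma \ref{lem:spf}(a), its values on the algebras $k\oplus I[1]$ are connected. It is therefore also local as a functor to $\Sp$. By Section \ref{sub:inv}, $\T H(W)=\Cyc(W)$.

Evaluation of invariants defines a map of $\mathrm E_\infty$-monoids
\[
 \chi\colon\Yc(W)\to\Omega^\infty H(W),
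\]
natural in $W\in\Vh$ and trivial on $\Qc$. No coherence needs to be checked. Indeed, the powers of $\Yc(W)$ are colimits of functors $\Spf B$ with $B$ discrete, and for such $B$ the spaces $\Omega^\infty H(W')(B)$ are discrete. So all the mapping spaces involved are discrete.

\begin{prop}\label{prop:key}
For $W\in\Vh$, the map $\chi$ induces an equivalence $\Hc(W)\simeq H(W)$. Moreover, $\T\Hc\simeq\LCyc$ as functors on $\V_S$.
\end{prop}

\begin{proof}
Let $W^\bullet$ be a resolution, $W=\Tot W^\bullet$ and $H=\Tot H(W^\bullet)$. The maps $\chi$ and the projection to $\Qc$ give a map of $\mathrm E_\infty$-monoids
\[
 \phi\colon\Yc(W)\to\Qc\times\Omega^\infty H.
\]
We will show that it induces an equivalence $\Hc(W)\simeq H$. For a constant resolution this is the first assertion. In general it then says that $\T\Hc$ is tame, which gives the second.

Consider the weighted algebras $R=|\Inv(W^\bullet)|$ and $R(n)=|\Oo_n(W^\bullet)|$. By Lemma \ref{lem:spf}, the component of $\phi$ indexed by $n$ is the colimit over $w$ of the maps
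\[
 \phi_{n,w}\colon\Spf R(n)_{\leq w}\big/(\hGL_n\rtimes\Sigma_n)\to\Spf R_{\leq w}\big/(\hGL_n\rtimes\Sigma_n),
\]
where the action on the right is trivial.

Suppose $w\leq\min_sn_s$. For $i\leq w$, the cofiber of $R_i\to R(n)_i$ is a bounded complex whose terms are direct summands of modules $D$ as in Proposition \ref{prop:inv}. Hence $C_*(\hGL_n;R(n)_i^\vee)\simeq C_*(\hGL_n;R_i^\vee)$. Lemma \ref{lem:weights} and induction on $i$ show that we have an $\ell$-equivalence before dividing by $\Sigma_n$. So $\phi_{n,w}$ is an $\ell$-equivalence.

Denote by a subscript $\infty$ the telescope of a monoid along addition of the object of dimension $(1,\dots,1)$ with $f=0$. Stabilization preserves the weight truncations and commutes with $\chi$. The indices with $w\leq\min_sn_s$ are cofinal, so
\[
 \Yc(W)_\infty\to\Qc_\infty\times\Omega^\infty H
\]
is an $\ell$-equivalence.

Let $\Yc^0\subset\Yc(W)$ be the union of the components that meet $\Qc$. This inclusion is an $\ell$-equivalence by Proposition \ref{prop:descent}. The monoids $\Yc^0(B)$ and $\Qc(B)$ have $\pi_0=\N^S$. By the group completion theorem \cite{MS}, the natural maps $\Yc^0_\infty\to\Omega\B\Yc^0$ and $\Qc_\infty\to\Omega\B\Qc$ are pointwise homology equivalences, hence $\ell$-equivalences. So the map of $\mathrm E_\infty$-groups $\Omega\B\Yc^0\to\Omega\B\Qc\times\Omega^\infty H$ is an $\ell$-equivalence. Lemma \ref{lem:gp} and Corollary \ref{cor:truncated} now give
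\[
 \form\Yc(W)^\gp\simeq\form(\Yc^0)^\gp\simeq\form\Qc^\gp\oplus\form\tau_{\geq0}H\simeq\form\Qc^\gp\oplus H.\qedhere
\]
\end{proof}

\subsection{Free categories}

\begin{prop}\label{prop:free}
There is an equivalence $\T\bG(\bT V)\simeq\LCyc(V)[1]$, natural in $V\in\V_S$. If the components of $V$ are free modules, then $\tau$ induces an isomorphism from $\Cyc(V)$, viewed as the quotient of $\bigoplus_s(\bT V)(s,s)$ by commutators, onto $\pi_1\T\bG(\bT V)$.
\end{prop}

\begin{proof}
Let $A$ be a non-unital algebra in $\V_S$. The map $\Qc\to\Pc(A^+)$ is pointwise surjective on $\pi_0$, so $\Pc(A^+)$ is the realization of its \v Cech nerve. Using the augmentation of $A^+$, a point of $\Qc\times_{\Pc(A^+)}\Qc$ is an object $P\in\Qc(B)$ together with an automorphism $1+f$ of $P\otimes A^+$, where $f$ has coefficients in $A\otimes\m_B$. This description is compatible with direct sums. The term of degree $j$ of the \v Cech nerve is thus the $\mathrm E_\infty$-monoid $\Yc(A^{\oplus j})$, naturally in $A$, and
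\begin{equation}\label{eq:cech}
 \bG(A)\simeq\bigl|\Hc(A^{\oplus\bullet})\bigr|.
\end{equation}
Over a fixed $P$, the simplicial structure is that of the nerve of the group of automorphisms $1+f$. In simplicial degree $1$, the map $\tau$ is induced by the inclusions $X(A(s,s))\to\Yc(A)$ of the objects of rank one.

Now take $A=\bT V$, and put $\Phi_j(V)=\T\Hc(A^{\oplus j})$. By Proposition \ref{prop:key} and Remark \ref{rmq:monomial}, each $\Phi_j$ is tame and takes discrete values on $\Vh$.

Let $V\in\Vh$. Passing to filtered colimits in Proposition \ref{prop:key} gives $\Hc(A^{\oplus j})\simeq\Spfg\Inv(A^{\oplus j})$. The simplicial operators of these formal groups commute with $\chi$. A function on one of them is determined by its pullbacks to all the $X(\mathrm M_nA^{\oplus j})$, so the operators are the substitutions of Section \ref{sub:nerve}. Hence $\Phi_\bullet(V)$ is the simplicial module $\Cyc(A^{\oplus\bullet})$, and $\tau$ is the inclusion of the one-letter words.

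Lemma \ref{lem:nerve} gives a natural simplicial homotopy equivalence between $\Phi_\bullet$ and $\Cyc\otimes\tilde\Z[S^1]$ on $\Vh$. By Lemma \ref{lem:tame}(a), the maps and the homotopies extend uniquely to $\V_S$. Realizing, we get the first assertion. The second follows from the last sentence of Lemma \ref{lem:nerve}, and from filtered colimits when $V$ has infinite rank.
\end{proof}

\subsection{Localization}

Let $S=S_1\sqcup S_2$, and let $A$ be a dg-category with set of objects $S$. Let $A_1$ be its full subcategory on $S_1$. Let $A_2$ be the dg-category spanned by $S_2$ in the quotient $\Perf(A)/\Perf(A_1)$. Together with $F(S_1)\to F(S)\to F(S_2)$, this is a cofiber sequence of pairs. It gives a sequence, natural in $A$ and with a nullhomotopy of the composite,
\begin{equation}\label{eq:loc}
 \Gc(A_1)\to\Gc(A)\to\Gc(A_2).
\end{equation}

\begin{prop}\label{prop:loc}
The sequence \eqref{eq:loc} is a cofiber sequence.
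\end{prop}

\begin{proof}
The complex $A_2(s,t)$ is the cofiber of $A(s,-)\otimes_{A_1}A(-,t)\to A(s,t)$. By Lemma \ref{lem:Gsifted}, all three terms of \eqref{eq:loc} therefore preserve sifted colimits in $A$, and we may assume $A=\Ten V$.

Write $V_{ab}$ for the blocks of $V$. The universal property of the quotient gives $A_2=\Ten V_{22}$. Cutting paths at the vertices of $S_1$ gives $A_1=\Ten V'$, where
\[
 V'=V_{11}\oplus\bigl(V_{12}\otimes\Ten V_{22}\otimes V_{21}\bigr).
\]
For $V=0$ the proposition holds, since $\Pc(k^S)=\Pc(k^{S_1})\times\Pc(k^{S_2})$. This case is a natural direct summand of the general one, so we are left with
\[
 \T\bG(\bT V')\to\T\bG(\bT V)\to\T\bG(\bT V_{22}).
\]
These are tame functors of $V$, by Proposition \ref{prop:free} and Remark \ref{rmq:monomial}. By Lemma \ref{lem:tame} we may assume $V\in\Vh$. Since $\tau$ is natural, the sequence is then the shift of
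\[
 \Cyc(V')\to\Cyc(V)\to\Cyc(V_{22}).
\]
This sequence is short exact, because a cyclic word that passes through $S_1$ is uniquely a cyclic word in $V'$.
\end{proof}

\begin{cor}\label{cor:morita}
Let $(\Cc,N)$ be a pair and $S_0\to N$ a finite family of points. If the image of $N$ lies in the thick subcategory generated by $S_0$, then $\Gc(\Cc,F(S_0))\simeq\Gc(\Cc,N)$.
\end{cor}

\begin{proof}
Suppose first that $F(S_0)\to N=F(S)$ comes from an inclusion $S_0\subset S$. The quotient category $A_2$ is zero, so $\Pc(A_2)$ is constant, and Proposition \ref{prop:loc} applies.

An arbitrary map $F(S_0)\to F(S)$ factors as $F(S_0)\to F(S_0\sqcup S)\to F(S)$. The second map has the inclusion of $F(S)$ as a section. Both inclusions induce equivalences by the first case, so the corollary holds for $N=F(S)$.

Finally, any $N$ is the colimit of the sifted category of finitely generated free $\mathrm E_\infty$-monoids over it. The category of its objects under $F(S_0)$ is cofinal, and on that category $\Gc(\Cc,-)$ is constant. We conclude with Lemma \ref{lem:Gsifted}.
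\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:truncated} we may use connective K-theory. For a $k$-linear category $\Cc$, put $\Gc^\oplus(\Cc)=\Gc(\Cc,\Cc^\simeq)$. Proposition \ref{prop:descent} and Lemma \ref{lem:gp} give
\[
 \Gc^\oplus(\Cc)\simeq\form\bigl((\Cc\otimes-)^\simeq\bigr)^\gp.
\]
By Corollary \ref{cor:morita}, we have $\Gc^\oplus(\Perf A)\simeq\Gc(A)$ for every dg-category $A$ with finitely many objects. By Proposition \ref{prop:loc}, the functor $\Gc^\oplus$ therefore sends exact sequences of finitely generated $k$-linear categories to cofiber sequences.

Let $\Cc$ be finitely generated, and let $\mathrm S_\bullet\Cc$ be Waldhausen's construction \cite{Wa}. The exact sequences $\mathrm S_{q-1}\Cc\to\mathrm S_q\Cc\to\Cc$ show that the subquotient functors induce $\Gc^\oplus(\mathrm S_q\Cc)\simeq\Gc^\oplus(\Cc)^q$. Hence the natural map $\Sigma\Gc^\oplus(\Cc)\to|\Gc^\oplus(\mathrm S_\bullet\Cc)|$ is an equivalence.

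On the other hand, $\mathrm S_\bullet(\Cc\otimes B)\simeq(\mathrm S_\bullet\Cc)\otimes B$, and group completion commutes with realizations. So
\[
 \Sigma\K(\Cc\otimes B)\simeq\bigl|\bigl((\mathrm S_\bullet\Cc\otimes B)^\simeq\bigr)^\gp\bigr|.
\]
Applying $\form$, we find that the natural map $\Gc^\oplus(\Cc)\to\form\K(\Cc\otimes-)$ is an equivalence. Taking $\Cc=\Perf(A^+)$ and $\Cc=\Perf(k)$ gives
\[
 \form\K_A\simeq\bG(A),
\]
naturally in $A\in\Alg$.

The functor $\Phi(A)=\T\bG(A)[-1]$ preserves sifted colimits by Lemma \ref{lem:Gsifted}. By Proposition \ref{prop:free}, the functor $\Phi\circ\bT$ is tame, and $\tau$ identifies the restriction of $\Phi$ to $\Free$ with $A/[A,A]$. Proposition \ref{prop:nat} then gives $\Phi(A)\simeq A\nat$. This proves (a).

For (b), the algebra $A$ is the filtered union of the unital algebras $A_Y=\bigoplus_{x,y\in Y}\mathcal D(x,y)$, over the finite sets $Y$ of objects. Likewise $\Perf(\mathcal D)$ is the filtered union of the categories $\Perf(A_Y)$. The identification of $\Perf(A_Y)$ with the kernel of $\Perf(A_Y^+)\to\Perf(k)$ is natural in $Y$. Since $\K$ and $\ell$ preserve filtered colimits, (b) follows from (a).
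\end{proof}

\begin{rmq}
For a unital unbounded $A$, Hennion uses the functor $B\mapsto\K(\tau_{\geq0}(A\otimes B))$. Projective modules lift along nilpotent extensions, so this functor is $\Pc(\Perf A,N)^\gp$, where $N$ is the groupoid of retracts of the modules $A^n$. By Corollary \ref{cor:morita} it has the same image under $\form$ as $\K_A$. So Theorem \ref{thm:main} also computes its tangent complex, over any ring.
\end{rmq}

\begin{rmq}
The proof describes the moduli problem itself, and not only its tangent complex: $\form\K_A$ is the realization \eqref{eq:cech}. When $A$ is a free $k$-module in degree $0$, this is the realization of a simplicial commutative formal group.
\end{rmq}

\section{Application: semigroup algebras and the determinant}

\subsection{Strict orbits of the cyclic bar construction}

Let $\Pi$ be a semigroup, and let $\Pi^1$ be the monoid obtained by adjoining a unit. We write $Z(\Pi)$ for the realization of the cyclic bar construction of $\Pi^1$. It is an $S^1$-space, pointed by the unit.

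\begin{prop}\label{prop:semigroup}
There is a natural equivalence $k[\Pi]\nat\simeq\tilde C_*\bigl(Z(\Pi)/S^1;k\bigr)$, where the quotient is the ordinary orbit space.
\end{prop}

\begin{proof}
The construction $Z$ extends to simplicial semigroups and commutes with realization. The base point is the only point fixed by $S^1$. By edgewise subdivision, the fixed locus of each finite subgroup is naturally homeomorphic to $Z(\Pi)$ itself \cite[\S\S1--2]{BHM}. So $Z$ sends weak equivalences to equivariant homotopy equivalences, and both sides can be computed with a free simplicial resolution of $\Pi$.

If $\Pi$ is free, the components of $Z(\Pi)$ other than the base point are indexed by the cyclic words. The component of a word $u$ of length $n$ is $S^1\times_{\mathrm{Aut}(u)}\Delta^{n-1}$, and its orbit space is contractible. The right-hand side is thus discrete, and naturally isomorphic to the commutator quotient of $k[\Pi]$.
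\end{proof}

\subsection{The K-theory of the base}

\begin{cor}\label{cor:base}
We have
\[
 \ell(\K_k)\simeq C_*\bigl(K(\Q,2);k\bigr)[1]\simeq k[1]\oplus\bigoplus_{i\geq1}(k\otimes_\Z\Q)[2i+1].
\]
If $k\otimes_\Z\Q=0$, the determinant induces an equivalence $\form\K_k\simeq\B\widehat{\mathbb G}_m$.
\end{cor}

\begin{proof}
Take the semigroup $\Pi=\{e\}$, so that $k[\Pi]=k$. The space $Z(\Pi)$ is the space of finite subsets of the circle, pointed by the empty set. The subspace $Y$ of non-empty subsets is the Ran space of the circle, and is contractible. Its fixed loci under finite subgroups are homeomorphic to $Y$, and it has no point fixed by $S^1$.

Hence $Y$ is the universal $S^1$-space with finite stabilizers. It is equivariantly equivalent to the telescope of the spaces $\mathrm E(S^1/C_{m!})$, and so
\[
 Y/S^1\simeq\colim_m\B(S^1/C_{m!})\simeq K(\Q,2).
\]
The formula follows from Theorem \ref{thm:main} and Proposition \ref{prop:semigroup}.

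The determinant maps the fiber of $\K(B)\to\K(k)$ to $\B(1+\m_B)$. The latter is the abelian formal moduli problem $\B\widehat{\mathbb G}_m$, whose tangent complex is $k[1]$. The composite of $\tau\colon k[1]\to\ell(\K_k)$ with the tangent map of the determinant is the identity. If $k\otimes_\Z\Q=0$, then $\ell(\K_k)\simeq k[1]$, so this tangent map is an equivalence. We conclude because $\T$ is conservative.
\end{proof}

Since $\HC_{2i}(k/k)=k$ for all $i\geq0$, the formula $\ell(\K_k)\simeq\HC(k/k)[1]$ holds exactly when $k$ is a $\Q$-algebra.

\begin{thebibliography}{BGMN}

\bibitem[BGMN]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew and T.~Nikolaus, \emph{K-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BR]{BR} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul duality}, arXiv:1304.1753.

\bibitem[Bl]{Bl} S.~Bloch, \emph{On the tangent space to Quillen K-theory}, Lecture Notes in Math. 341, Springer, 1973.

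\bibitem[BHM]{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. 111 (1993).

\bibitem[BM]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[Do1]{Do1} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[Do2]{Do2} S.~Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. 69 (1994).

\bibitem[DM]{DM} B.~I.~Dundas and R.~McCarthy, \emph{Stable K-theory and topological Hochschild homology}, Ann. of Math. 140 (1994).

\bibitem[FT]{FT} B.~Feigin and B.~Tsygan, \emph{Additive K-theory}, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[Go]{Go} T.~Goodwillie, \emph{Relative algebraic K-theory and cyclic homology}, Ann. of Math. 124 (1986).

\bibitem[He]{He} B.~Hennion, \emph{The tangent complex of K-theory}, J. \'Ec. polytech. Math. 8 (2021), 895--932; arXiv:1904.08268.

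\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[LQ]{LQ} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. 59 (1984).

\bibitem[Lu]{Lu} J.~Lurie, \emph{Derived algebraic geometry X: Formal moduli problems}, 2011.

\bibitem[MS]{MS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976).

\bibitem[Pr]{Pr} J.~P.~Pridham, \emph{Smooth functions on algebraic K-theory}, preprint.

\bibitem[Ra]{Ra} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Ts]{Ts} B.~Tsygan, \emph{Homology of matrix Lie algebras over rings and the Hochschild homology}, Uspekhi Mat. Nauk 38 (1983).

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.

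\end{thebibliography}

\end{document}
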